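\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\norm}[1]{\|#1\|}
\def\eps{\varepsilon}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\one{\mathbf 1}
\def\Re{\operatorname{Re}}

\begin{document}

\title{Stable Phase Retrieval for Fourier Series of Optimal Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Select each positive integer $n$ independently with probability $n^{-\eps}$. Almost surely, every real Fourier series with the selected frequencies is determined up to sign, with Lipschitz stability, by its absolute value on any set of positive measure. The constant depends on that set only through its measure. Spectra with $N^{1-\eps}$ elements up to $N$ thus admit stable phase retrieval for every $\eps>0$, and spectra with $N^{1-o(1)}$ elements never do. Earlier methods stop at $N^{1/2}$.
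\end{abstract}

\maketitle

Let $G$ be a compact abelian group, with Haar probability measure $|\cdot|$ and characters $e_y$, $y\in\widehat G$. For $S\subset\widehat G$, let $L^2_S$ consist of the square integrable functions with spectrum in $S$. When $S=-S$, let $V_S$ be the space of real-valued elements of $L^2_S$. This space satisfies stable phase retrieval in $L^q$, abbreviated $L^q$-SPR, if there is $C<\infty$ such that
\begin{equation}\label{SPR}
\min_\pm\norm{f\pm g}_q\le C\big\|\,|f|-|g|\,\big\|_q\quad\forall\,f,g\in V_S .
\end{equation}
Real scalars are essential, since all characters have the same modulus. The question addressed here is how large $S$ can be. In the language of crystallography, one asks on how large a set a real centrosymmetric density may be supported, if it is to be stably determined by the absolute value of its Fourier transform.

Phase retrieval from frames is unstable in infinite dimensions \cite{CCD,AG}. Infinite-dimensional subspaces of $L^2$ on which it is stable were first found by Calderbank, Daubechies, Freeman, and Freeman \cite{CDFF}. A general theory is developed in \cite{FOPT}, and spans of independent real random variables are characterized in \cite{ADRT}. Christ, Pineau, and Taylor \cite{CPT} gave trigonometric examples. These include lacunary sine series, and complex spaces in two variables built from sets of Rudin \cite{Rudin}. Along a sequence of values of $N$, the latter have on the order of $N^{1/2}$ frequencies up to $N$ in the case of $L^4$-SPR, and $N^{1/3}$ in the case of $L^2$-SPR. The method is to read off the products $\hat f(m)\overline{\hat f(n)}$ from $|f|^2$. This requires the differences $m-n$ to be distinct, and so allows only $O(N^{1/2})$ frequencies up to $N$.

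We pass this barrier by means of a stronger property.

\begin{definition}
A set $S\subset\widehat G$ is an $(\alpha,\tau)$-Zygmund set if
\[ \big|\{x:|f(x)|<\tau\norm f_2\}\big|\le\alpha\quad\forall\,f\in L^2_S. \]
It is a uniform Zygmund set if for every $\alpha>0$ this holds with some $\tau>0$.
\end{definition}

If $S=-S$ it suffices to test $f\in V_S$, at the cost of a factor $\sqrt2$ in $\tau$. For real $f,g$ one has $||f|-|g||=\min_\pm|f\pm g|$. Hence if $S$ is an $(\alpha,\tau)$-Zygmund set and $|A|\ge3\alpha$, then
\begin{equation}\label{local}
\min_\pm\norm{f\pm g}_2\le\tau^{-1}\alpha^{-1/q}\big\|\,|f|-|g|\,\big\|_{L^q(A)}\quad\forall\,f,g\in V_S .
\end{equation}

A set $S$ is a uniform Zygmund set exactly when $\norm f_2\le C\norm f_{L^2(A)}$ on $L^2_S$, with $C$ depending on $A$ only through $|A|>0$. With a constant depending on $A$ itself, this inequality is due to Zygmund \cite{Zygmund} for lacunary sets, and to Mikheev \cite{Mikheev} for all $\Lambda(p)$ sets of integers with $p>2$. That form does not yield \eqref{local}, where the relevant sets vary with $f$ and $g$. Nazarov \cite{Nazarov} proved the uniform version for sets in which each nonzero difference occurs boundedly often. These sets again have $O(N^{1/2})$ elements up to $N$.

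In the next two theorems $G=\T=\mathbb R/\Z$. We write $\pm E=E\cup(-E)$, and $\#$ denotes cardinality.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and let $E$ contain each integer $n\ge1$ independently with probability $n^{-\eps}$. Almost surely, $\#(E\cap[1,N])\sim N^{1-\eps}/(1-\eps)$, and $\pm E$ is a uniform Zygmund set. Moreover, for $1\le q<2/(1-\eps)$ and $a>0$ there is $C<\infty$ such that
\[ \min_\pm\norm{f\pm g}_q\le C\big\|\,|f|-|g|\,\big\|_{L^q(A)} \]
for all $f,g\in V_{\pm E}$ and all measurable $A\subset\T$ with $|A|\ge a$. In particular $V_{\pm E}$ satisfies $L^2$-SPR.
\end{theorem}

The range of densities cannot be enlarged.

\begin{theorem}\label{thm:sharp}
If $E\subset\N$ and $V_{\pm E}$ satisfies $L^2$-SPR with constant $C$, then $\#(E\cap[1,N])=O(N^{1-\eps})$ for some $\eps>0$ depending only on $C$.
\end{theorem}

There is also a finite version, in which the frequencies are drawn from an arbitrary set.

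\begin{theorem}\label{thm:finite}
For $\eps,\alpha\in(0,1)$ there exist $\tau>0$ and $C<\infty$ with the following property. Let $G=\T$, or $G=\Z/P\Z$ with $P$ prime. Let $\Omega\subset\widehat G$ have $N$ elements, with $\Omega\cap(-\Omega)=\emptyset$. Let $I$ contain each element of $\Omega$ independently with probability $N^{-\eps}$. Then $\pm I$ is an $(\alpha,\tau)$-Zygmund set with probability at least $1-CN^{-\eps/2}$.
\end{theorem}

\begin{example}
Let $P$ be a large prime. Chebotar\"ev's theorem (see \cite{Tao}) says that every submatrix of $(e^{2\pi ixy/P})_{x,y}$ has full rank, but gives no useful bound for its conditioning. Take $\Omega=\{1,\dots,(P-1)/2\}$ in Theorem~\ref{thm:finite}. With high probability, the columns $\pm I$, which number on the order of $P^{1-\eps}$, together with any set of at least $2\alpha P$ rows, form a matrix with condition number at most $\tau^{-1}\alpha^{-1/2}$. By \eqref{local}, real even signals supported on $\pm I$ are determined up to sign by any $3\alpha P$ of their Fourier magnitudes, with a stability constant independent of $P$.
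\end{example}

We will work with finite symmetric sets $S\subset\widehat G\setminus\{0\}$ satisfying three hypotheses. These involve constants $p\in(2,3]$, $K$, $s$, $L$, and a large parameter $N$ with $\#S\le2N$.
\begin{itemize}
\item[(H1)] $\norm f_p\le K\norm f_2$ for all $f\in L^2_S$.
\item[(H2)] $S$ contains no sumset $Y+Z$ with $\#Y=\#Z=s$.
\item[(H3)] Let $h$ be a trigonometric polynomial with at most $m$ terms and with spectrum in $S\cup(S+S)$, such that $\Re h\le0$ and $\norm h_2\le N$. Then there is $T\subset S$ with $\#T\le Lm$ and
\[ \sum_{y\in S\setminus T}|\widehat{e^h}(y)|^2\le N^{-1/L}. \]
\end{itemize}
Hypothesis (H3) says that a nonlinear function of $m$ frequencies cannot locate many more than $m$ elements of $S$. It takes the place of the orthogonality relations used in \cite{CPT}.

\begin{proposition}\label{prop}
Let each $G_\nu$ be $\T$ or $\Z/P_\nu\Z$, with primes $P_\nu\to\infty$. Let $S_\nu\subset\widehat{G_\nu}$ satisfy \textup{(H1), (H2), (H3)} with fixed $p,K,s,L$ and with $N_\nu\to\infty$. Suppose that $f_\nu\in V_{S_\nu}$, that $\norm{f_\nu}_2=1$, and that the distributions of $f_\nu$ converge weakly to $\mu$. Then $\mu(\{0\})=0$.
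\end{proposition}

\begin{lemma}\label{lem:random}
Let $G$ be as in Theorem~\ref{thm:finite}, and let $\Omega\subset\widehat G$ have at most $N$ elements, with $\Omega\cap(-\Omega)=\emptyset$. Select its elements independently, with probabilities at most $N^{-\eps}$, to form $I$, and put $S=\pm I$.
\begin{itemize}
\item[(i)] For $2<p<2/(1-\eps)$, the inequality in \textup{(H1)} holds with $K$ depending only on $p$, except with probability $O(N^{1-\eps-2/p})$.
\item[(ii)] \textup{(H2)} and \textup{(H3)} hold with $s,L$ depending only on $\eps$, except with probability $O_\eps(N^{-2})$.
\end{itemize}
\end{lemma}

These two results will be proved below. They imply the finite theorem at once.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Lemma~\ref{lem:random} with $p=4/(2-\eps)$, and then replace $p$ by $\min(p,3)$. The three hypotheses hold except with probability $O(N^{-\eps/2})$. We claim that there are $\tau$ and $N_0$ such that, for $N\ge N_0$, every set satisfying them is an $(\alpha,\tau)$-Zygmund set. Otherwise there would be $N_\nu\to\infty$ and real unit vectors $f_\nu$ with $|\{|f_\nu|<1/\nu\}|>\alpha$. Since $P>2N$ in the finite case, a subsequence would contradict Proposition~\ref{prop}. Values $N<N_0$ are accounted for by enlarging $C$.
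\end{proof}

Before turning to Theorem~\ref{thm:main}, we record some elementary facts. For a symmetric set $\Sigma$, the $\Sigma$-components of a set $Y$ are the connected components of the graph on $Y$ in which $y$ and $y'$ are adjacent when $y-y'\in\Sigma$. If $Y$ satisfies (H2) and $\Sigma$ is finite, then
\begin{equation}\label{components}
\#\{y\in Y:\text{the $\Sigma$-component of $y$ has at least $s$ elements}\}\le s(1+\#\Sigma)^{s^2}.
\end{equation}
Indeed, for each such $y$ there is a set $Z$ of $s$ elements, each a sum of at most $s$ elements of $\Sigma$, with $y+Z\subset Y$. By (H2), a given $Z$ serves for fewer than $s$ values of $y$.

We will twice use a \emph{limit group}. Suppose that the least order of a nonzero element of $\widehat{G_\nu}$ tends to infinity. Let $y_{j,\nu}\in\widehat{G_\nu}$ be distinct for each $\nu$, where $j$ ranges over a countable set $J$ and each $y_{j,\nu}$ is defined for large $\nu$. Pass to a subsequence so that each finite integer relation $\sum c_jy_{j,\nu}=0$ either holds for all large $\nu$ or fails for all large $\nu$. The free abelian group on $J$, modulo the relations that hold, is torsion-free. It is therefore the dual of a connected compact group, and the images $y_j$ of the generators are distinct. Any finitely many of the $e_{y_{j,\nu}}$ converge in joint distribution to the corresponding $e_{y_j}$, since all moments converge. So polynomials $\sum a_{j,\nu}e_{y_{j,\nu}}$ converge in distribution to $\sum a_je_{y_j}$ whenever the coefficients converge in $\ell^2$. If the sets $\{y_{j,\nu}\}$ satisfy (H1) and (H2), then so does $\{y_j\}$.

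\begin{lemma}\label{lem:few}
Given $s$ and $\alpha>0$, there are $\tau>0$ and $P_0$ such that, if $\widehat G$ has no nonzero element of order at most $P_0$, every subset of $\widehat G$ with at most $s$ elements is an $(\alpha,\tau)$-Zygmund set.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\tau=1/\nu$ and $P_0=\nu$. The limit group is a torus, and it carries a nonzero trigonometric polynomial that vanishes on a set of measure at least $\alpha$. This is impossible.
\end{proof}

The next lemma is a version of Mikheev's theorem. The translation argument in its proof is that of Amrein and Berthier \cite{AB}. From now on $\rho=p/(p-2)$.

\begin{lemma}\label{lem:vanish}
Let $G$ be connected, and let $S\subset\widehat G$, possibly infinite, satisfy \textup{(H1)}.
\begin{itemize}
\item[(i)] For $a>0$ there is $\eta=\eta(a,p,K,s)>0$ with the following property. Let $|A|\ge a$, and let $w$ be a real trigonometric polynomial with spectrum $\Sigma$ and $\norm{w-\one_A}_\rho\le\eta$. If $F\in L^2_S$ and all $\Sigma$-components of the spectrum of $F$ have fewer than $s$ elements, then $\int_A|F|^2\ge\eta\norm F_2^2$.
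\item[(ii)] Suppose that for each finite $\Sigma$, only finitely many elements of $S$ lie in $\Sigma$-components with at least $s$ elements. Then every nonzero $F\in L^2_S$ is nonzero almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Decompose $F=\sum F_\kappa$ according to components. Then $\int w|F|^2=\sum\int w|F_\kappa|^2$. By H\"older's inequality and (H1), replacing $w$ by $\one_A$ changes each side by at most $K^2\eta\norm F_2^2$. Lemma~\ref{lem:few} gives $\int_A|F_\kappa|^2\ge c\norm{F_\kappa}_2^2$ with $c=c(a,s)>0$. Take $\eta=c/(1+2K^2)$.

(ii) By (i), an element of $L^2_S$ that vanishes on a given set of positive measure is determined by a fixed finite set of its Fourier coefficients. Such elements therefore form a finite-dimensional space.

Suppose that $W=\{F\ne0\}$ has $0<|W|<1$. If $W\subset W'$ and $|W'|<1$, the continuous function $t\mapsto|(W+t)\setminus W'|$ vanishes at $0$ and has positive mean. Since $G$ is connected, it takes arbitrarily small positive values. Hence there are translates $W+t_k$, each adding positive measure to the union of $W$ and its predecessors, whose total union has measure less than $1$. The corresponding translates of $F$ are linearly independent, and all vanish off that union. This is a contradiction.
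\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The size of $E$ is given by the strong law of large numbers. By the Borel--Cantelli lemma, the following hold almost surely.
\begin{itemize}
\item[(a)] For each $2<p<2/(1-\eps)$, the set $\pm E$ satisfies the inequality in (H1) with some $K$. To see this, apply Lemma~\ref{lem:random}(i) to the dyadic intervals and use the Littlewood--Paley inequality.
\item[(b)] For each integer $\lambda\ge1$ and all large $N$, the set $\pm(E\cap[N^{1/\lambda},N])$ satisfies (H2) and (H3), with constants depending only on $\eps/\lambda$. This is Lemma~\ref{lem:random}(ii).
\item[(c)] Fix $s>2/\eps$. For all large $n$, the interval $[n,n+n^{\eps/2}]$ contains fewer than $s$ elements of $E$. The probability of failure at $n$ is at most $(2n^{-\eps/2})^s$.
\end{itemize}
Fix such a set $E$, and an admissible $p\le3$. In view of \eqref{local} and (a), it suffices to show that $\pm E$ is a uniform Zygmund set.

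If it is not, there are unit vectors $f_\nu\in V_{\pm E}$ whose distributions converge to a measure $\mu$ with $a=\mu(\{0\})>0$. Choose $\tau_\nu\to0$ so that $A_\nu=\{|f_\nu|\le\tau_\nu\}$ satisfies $|A_\nu|\to a$. The \emph{energy} of a set of frequencies will mean the sum of $|\hat f_\nu|^2$ over it. Let $H_{\nu,k}$ be the largest integer $H$ such that $\{|y|\ge H\}$ has energy at least $1/k$. After passing to a subsequence, each sequence $(H_{\nu,k})_\nu$ is either bounded or tends to infinity. In the latter case we may also assume that $\log H_{\nu,l}/\log H_{\nu,k}$ has a limit $\lambda_{k,l}\in[1,\infty]$ for each $l>k$.

If all these sequences are bounded, then $\{f_\nu\}$ is precompact in $L^2$. A limit point has norm $1$ and distribution $\mu$, which contradicts Lemma~\ref{lem:vanish}(ii) and (c). So $H_{\nu,k}\to\infty$ for all large $k$.

For any such $k$ we can remove the low frequencies by differencing. Put $H=H_{\nu,k}$, and let $t$ be the difference of two independent uniform elements of $[0,1/H]$. Let $m$ be the uniform probability measure on that interval. Then
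\[ \E|A_\nu\cap(A_\nu-t)|=\norm{\one_{A_\nu}*m}_2^2\ge|A_\nu|^2. \]
So for large $\nu$, the set $A'_\nu=A_\nu\cap(A_\nu-t)$ has measure at least $a^2/3$ with probability at least $a^2/2$. For $|y|\ge H$, the probability that $|e_y(t)-1|<\gamma$ is $O(\gamma)$. By Markov's inequality, $\norm{f_\nu(\cdot+t)-f_\nu}_2^2\ge\gamma^2/(2k)$ except with probability $O(\gamma)$. Taking $\gamma$ small, we find $t=t_\nu$ with both properties.

Let $g_\nu$ be the part of $f_\nu(\cdot+t_\nu)-f_\nu$ with frequencies $|y|\ge H^{1/2}$. The discarded part has norm $O(H^{-1/2})$. Thus
\begin{equation}\label{difference}
|t_\nu|\le1/H_{\nu,k},\quad |A_\nu'|\ge a^2/3,\quad\liminf\norm{g_\nu}_2>0,\quad\int_{A'_\nu}g_\nu^2\to0 .
\end{equation}
There are now two cases.

Suppose first that for some large $k$ there is an integer $\lambda$ exceeding all $\lambda_{k,l}$. Then the energy above $N_\nu=H_{\nu,k}^\lambda$ tends to $0$. So $g_\nu$ is within $o(1)$ in $L^2$ of a polynomial with spectrum in $\pm(E\cap[N_\nu^{1/(2\lambda)},N_\nu])$. By (a) and (b), Proposition~\ref{prop} applies to these polynomials after normalization, and it contradicts \eqref{difference}.

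Suppose instead that $\sup_l\lambda_{k,l}=\infty$ for every large $k$. Take $\eta=\eta(a^2/3,p,K,s)$ from Lemma~\ref{lem:vanish}, and put $\eta'=\eta^\rho/4$. Let $\psi(x)=\max(0,1-|x|/\delta)$, and let $f_{\nu,k}$ be the part of $f_\nu$ with frequencies $|y|\le H_{\nu,k}$. We have $\norm{\psi(f_\nu)-\one_{A_\nu}}_1\to\int\psi\,d\mu-a$ and $\norm{f_\nu-f_{\nu,k}}_2\le k^{-1/2}$. So we may fix $\delta$ small, and then $k$ large, such that
\[ \limsup\norm{\psi(f_{\nu,k})-\one_{A_\nu}}_1\le\eta'. \]
The derivative of $\psi(f_{\nu,k})$ has $L^2$ norm $O(H_{\nu,k})$. Its Fej\'er mean $w_\nu$ of degree $H_{\nu,k}^2$ therefore approximates it within $o(1)$ in $L^2$, and $0\le w_\nu\le1$.

Choose $l$ with $\lambda_{k,l}>10/\eps$, and use \eqref{difference} with $l$ in place of $k$. Bernstein's inequality gives $\norm{w_\nu(\cdot+t_\nu)-w_\nu}_\infty\to0$. Hence $|A_\nu\setminus A_\nu'|\le2\eta'+o(1)$, and so $\norm{w_\nu-\one_{A_\nu'}}_\rho\le\eta$ for large $\nu$. The frequencies of $g_\nu$ have absolute value at least $H_{\nu,l}^{1/2}$, while $sH_{\nu,k}^2\le H_{\nu,l}^{\eps/4}$. By (c), their components with respect to the spectrum of $w_\nu$ have fewer than $s$ elements. Lemma~\ref{lem:vanish}(i) now contradicts \eqref{difference}.
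\end{proof}

The proof of Proposition~\ref{prop} rests on an estimate for polynomials with many coefficients of comparable size. Let $S$ satisfy the three hypotheses. An \emph{$(n,M)$-block} is a polynomial $u\in V_S$ with at most $Mn$ terms, with $\norm u_2\le1$ and $|\hat u|\le n^{-1/2}$, whose spectrum is partitioned into \emph{clusters} $\kappa$ as follows.
\begin{itemize}
\item Each cluster $\kappa$ has fewer than $s$ elements, and $-\kappa$ is a different cluster.
\item Differences of elements of a common cluster take at most $n^{1/2}$ values in all.
\item Each $d\in\widehat G$ is the difference of at most $n/\log n$ pairs of elements from distinct clusters.
\end{itemize}
Let $u_\kappa$ be the part of $u$ with spectrum $\kappa$. The \emph{variance} of the block is the function
\[ Q=\sum_\kappa|u_\kappa|^2 . \]
It has at most $n^{1/2}$ terms, and $\norm{\hat Q}_{\ell^1}\le s\norm u_2^2$.

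The conditions on clusters cost very little. Let $Y\subset S$ be symmetric with $\#Y\le Mn$, and put $r(d)=\#(Y\cap(Y+d))$. Applying (H1) and the Hausdorff--Young inequality to $|\sum_Ye_y|^2$ gives $\norm r_{\ell^\rho}\le K^2Mn$. So $\Sigma=\{d\ne0:r(d)\ge n/\log n\}$ has at most $(K^2M\log n)^\rho$ elements. Delete from $Y$ the $\Sigma$-components with at least $s$ elements, and the remaining components with $\kappa=-\kappa$. The former are counted by \eqref{components}. In the latter, $2y$ is a sum of at most $s$ elements of $\Sigma$, and $y\mapsto2y$ is injective. For fixed $M$ and large $n$, we have deleted a symmetric set of at most $n^{1/2}$ elements, and the remaining components are clusters.

\begin{lemma}\label{lem:block}
Fix $M$, $t_0$, and $\beta\in(0,1]$. Let $u$ be an $(n,M)$-block with variance $Q$. Let $h$ have at most $\beta n$ terms and spectrum in $S\cup(S+S)$, with $\Re h\le0$ and $\norm h_2\le N^{1/2}$. Then for $|t|\le t_0$,
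\[ \Big|\int e^h\big(e^{itu+t^2Q/2}-1-itu\big)\Big|\le\big(C\beta^{(p-2)/4}+o(1)\big)t^2 . \]
Here $C$ depends only on $t_0,p,K,s,L$, and $o(1)\to0$ as $n,N\to\infty$, uniformly in $S,u,h,t$.
\end{lemma}

It is important that $C$ does not depend on $M$. We deduce the proposition first, removing one block at a time in the manner of Lindeberg's proof of the central limit theorem.

\begin{proof}[Proof of Proposition~\ref{prop}]
Enumerate $S_\nu$ as $y_{1,\nu},y_{2,\nu},\dots$ in order of nonincreasing $|\hat f_\nu|$, with $y_{2j,\nu}=-y_{2j-1,\nu}$. Call $j$ the \emph{rank} of $y_{j,\nu}$, and regard coefficients of rank greater than $\#S_\nu$ as zero. Passing to a subsequence, assume that $\hat f_\nu(y_{j,\nu})\to a_j$ for each $j$, and put $\sigma^2=1-\sum|a_j|^2$.

If $\sigma=0$, the coefficients converge in $\ell^2$. Form the limit group of those $y_{j,\nu}$ with $a_j\ne0$. Then $\mu$ is the distribution of $\sum a_je_{y_j}$, which is nonzero almost everywhere by \eqref{components} and Lemma~\ref{lem:vanish}(ii).

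Suppose now that $\sigma>0$. We will show that $\hat\mu(t)=\lim\int e^{itf_\nu}$ tends to $0$ as $|t|\to\infty$, which implies that $\mu$ has no atoms. Fix $t$, and a large even integer $B$. Below, $C$ may depend on $t$ but not on $B$, and $o(1)$ refers to $\nu\to\infty$. The subscript $\nu$ is mostly suppressed.

Fix an even $k$ with $\sum_{j>k}|a_j|^2\le1/B$, and let $F$ be the part of $f$ with ranks at most $k$. Choose $k_\nu\to\infty$ so slowly that the ranks in $(k,k_\nu]$ have energy at most $1/B+o(1)$. For some residue class of $l$ modulo $B$, the intervals of ranks $(B^l,B^{l+1}]$ have total energy at most $1/B$. Call these intervals \emph{gaps}. Let $n_1<n_2<\cdots$ be their right endpoints, beginning with the last one that does not exceed $k_\nu$. Then $n_1\to\infty$ and $n_{j+1}=B^Bn_j$.

Let $w_j^2$ be twice the energy of the ranks in $(n_j/B,n_{j+1}/B]$, so that $\sum_{j\ge1}w_j^2\le2$. By monotonicity, every coefficient of rank greater than $n_j$ has modulus at most $w_jn_j^{-1/2}$. After deleting at most $n_j^{1/2}$ terms, the part of $f$ with ranks in $(n_j,n_{j+1}/B]$ thus has the form $w_ju_j$, where $u_j$ is an $(n_j,B^B)$-block. Only $J=O(\log N)$ of these parts are nonzero. Let $Q_j$ be the variance of $u_j$, and put
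\[ D=\sum_jw_ju_j,\qquad Q=\sum_jw_j^2Q_j . \]
Then
\begin{equation}\label{decomposition}
\norm{f-F-D}_2^2\le2/B+o(1),\qquad\int Q=\norm D_2^2\ge\sigma^2-2/B-o(1).
\end{equation}
Also $\norm{\hat Q}_{\ell^1}\le s$. Let $Q'$ consist of the terms of $Q$ whose coefficients exceed $1/B$ in modulus. It is real, has at most $sB$ terms, and satisfies $|Q'|\le s$ and $\norm{Q-Q'}_2^2\le s/B$.

Define
\[ h_0=itF-\tfrac12t^2Q'-t^2s,\qquad h_j=h_{j-1}+itw_ju_j+\tfrac12t^2w_j^2Q_j . \]
Then $\Re h_j\le0$ and $\norm{h_j}_2\le C$. For large $\nu$, each $h_j$ has at most $\beta n_{j+1}$ terms, where $\beta=(s+2)/B$. Apply Lemma~\ref{lem:block} to $h_{j-1}$, $u_j$, and $tw_j$, and sum over $j$, to obtain
\begin{equation}\label{telescope}
\Big|\int e^{h_J}-\int e^{h_0}-it\sum_jw_j\int u_je^{h_{j-1}}\Big|\le CB^{-(p-2)/4}+o(1).
\end{equation}

To estimate the sum in \eqref{telescope}, put $\Delta_0=e^{h_0}$ and $w_0=1$, and put $\Delta_l=e^{h_l}-e^{h_{l-1}}$ for $l\ge1$. Then $\norm{\Delta_l}_2\le Cw_l$, and the sum equals $\sum_{l\ge0}\int\Delta_lD_l$, where $D_l=\sum_{j>l}w_ju_j$. By (H3), after at most $2L\beta n_{l+1}$ points are removed from $S$, the restriction of $\hat\Delta_l$ to $S$ has $\ell^2$ norm at most $2N^{-1/(2L)}$. The coefficients of $D_l$ are at most $w_{l+1}n_{l+1}^{-1/2}$ in modulus. Therefore
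\[ \sum_l\Big|\int\Delta_lD_l\Big|\le C\beta^{1/2}\sum_lw_lw_{l+1}+2JN^{-1/(2L)}\le CB^{-1/2}+o(1). \]

Now multiply \eqref{telescope} by $e^{t^2s}$. We have
\[ e^{t^2s+h_J}=e^{it(F+D)+t^2(Q-Q')/2},\qquad|e^{t^2s+h_0}|=e^{-t^2Q'/2}. \]
In $L^1$ norm, these functions are within $CB^{-1/2}+o(1)$ of $e^{itf}$ and $e^{-t^2Q/2}$, respectively. Hence
\begin{equation}\label{characteristic}
\Big|\int e^{itf}\Big|\le\int e^{-t^2Q/2}+CB^{-(p-2)/4}+o(1).
\end{equation}

It remains to see that $Q$ is seldom small. Let $\alpha>0$, and take $\tau$ from Lemma~\ref{lem:few}. The function $Q$ is a sum of squared moduli of polynomials with fewer than $s$ terms. Applying that lemma to each, and using \eqref{decomposition}, we find that for large $B$ and $\nu$,
\[ \int_AQ\ge\alpha\tau^2\int Q\ge\lambda:=\tfrac12\alpha\tau^2\sigma^2\quad\text{whenever }|A|\ge2\alpha . \]
It follows that $|\{Q<\lambda\}|<2\alpha$. Letting $\nu\to\infty$ and then $B\to\infty$ in \eqref{characteristic} gives $|\hat\mu(t)|\le2\alpha+e^{-\lambda t^2/2}$. Since $\lambda$ is independent of $t$ and $\alpha$ is arbitrary, $\hat\mu(t)\to0$.
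\end{proof}

The idea behind Lemma~\ref{lem:block} is that if its conclusion failed, a small random sample of the terms of $u$ would locate many of the others, contrary to (H3). Approximation by sampling goes back to Maurey, and the use of a differential inequality for a characteristic function goes back to Stein and Tikhomirov.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Put $\varphi=e^{h+itu+t^2Q/2}$ and $\Phi(t)=\int\varphi$. The main step is to prove that
\begin{equation}\label{stein}
|\Phi'(t)|=\Big|\int(u-itQ)\varphi\Big|\le C\beta^{1/2}+o(1)\quad\text{for }|t|\le t_0+1 .
\end{equation}
Fix $\theta\in(0,\frac12)$. Constants implicit in $O(\cdot)$, and the rates in $o(1)$, may depend on $\theta$ and $M$, but $C$ may not.

Let $Y$ be the spectrum of $u$. Let $c$ range over the sets $\kappa\cup(-\kappa)$, and let $c(y)$ be the one containing $y$. The functions $v_c=u_\kappa+u_{-\kappa}$ are real, and $|v_c|\le2sn^{-1/2}$. Moreover
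\[ \sum_cv_c^2=Q+R,\qquad R=\sum_\kappa u_\kappa^2 . \]
Two elements of a cluster are determined by their sum and their difference, so $|\hat R|\le n^{-1/2}$. Since $\norm{\hat R}_{\ell^1}\le s$, we have $|R|\le s$ and $\norm R_2=o(1)$.

Let $\xi_c\in\{0,1\}$ be independent with mean $\theta$, and define
\[ g=\exp\Big(h+\frac{it}\theta\sum_c\xi_cv_c+\frac{t^2}{2\theta}Q\Big). \]
Then $|g|=O(1)$. Taylor expansion gives, uniformly on $G$,
\[ \pi_c:=\E e^{it\xi_cv_c/\theta}=\exp\big(itv_c-\tfrac12t^2(\theta^{-1}-1)v_c^2+O(n^{-3/2})\big). \]
Multiplying over $c$, we find that $\norm{\E g-\varphi}_2=o(1)$.

For $y\in Y$ define
\[ m_y=\E\big[\hat g(y)\,\big|\,\xi_{c(y)}=0\big],\qquad b_y=\int\varphi\,(1-itv_{c(y)})\,\overline{e_y}. \]
The mean of $g$ given $\xi_c=0$ is $\pi_c^{-1}\E g=(1-itv_c)\E g+O(1/n)$. Thus $m_y-b_y$ equals the Fourier coefficient of $\E g-\varphi$ at $y$, up to an error $O(n^{-1/2}\norm{\E g-\varphi}_1+n^{-1})$. Consequently
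\begin{equation}\label{mean}
\sum_{y\in Y}|m_y-b_y|^2=o(1).
\end{equation}
Bessel's inequality, applied to $\varphi$ and to each $\varphi v_c$, gives $\norm b_{\ell^2}\le(1+|t|)\norm\varphi_\infty\le C$.

We next show that $\hat g(y)$ is close to $m_y$ at the frequencies that were not sampled. The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent bits by the sum, over all bits, of the mean square change caused by flipping that bit. Flipping $\xi_{c'}$ changes $g$ by $\pm it\theta^{-1}gv_{c'}$, plus a function that is $O(1/n)$. We apply the inequality to $\hat g(y)$ conditionally on $\xi_{c(y)}=0$, and then drop the restriction to that event from the nonnegative upper bound. For each $c'$, Bessel's inequality shows that the $O(1/n)$ term contributes $O(n^{-2})$ to the sum over $y$. Hence
\begin{align*}
\E\sum_{y:\,\xi_{c(y)}=0}|\hat g(y)-m_y|^2
&\le O(1)\,\E\sum_{c'}\sum_{y\in Y\setminus c'}|\widehat{gv_{c'}}(y)|^2+O(1/n)\\
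&\le O(1/n)\,\E\sum_{\substack{y,y'\in Y\\c(y)\ne c(y')}}|\hat g(y-y')|^2+O(1/n).
\end{align*}
Each difference occurs at most $n/\log n$ times in the last sum, so the right-hand side is $O(1/\log n)$.

By Markov's inequality, we can fix $\xi$ so that the sum on the left is $o(1)$, and so that the set $Y_1=\{y:\xi_{c(y)}=1\}$ has at most $3\theta Mn$ elements. After subtracting a constant of size $O(1)$ from the exponent of $g$, we may apply (H3) with $m\le(\beta+3\theta M+o(1))n$. This gives a set $T$ of at most $Lm$ frequencies such that $\hat g$ has $\ell^2$ norm $o(1)$ on $S\setminus T$. By \eqref{mean}, $b$ has $\ell^2$ norm $o(1)$ on $Y\setminus(T\cup Y_1)$. Since $|\hat u|\le n^{-1/2}$ and $\norm u_2\le1$,
\[ \Big|\sum_{y\in Y}b_y\overline{\hat u(y)}\Big|\le\norm b_{\ell^2}\Big(\frac{\#(T\cup Y_1)}n\Big)^{1/2}+o(1)\le C(\beta+\theta M)^{1/2}+o(1). \]
The sum on the left equals
\[ \sum_c\int\varphi\,(1-itv_c)v_c=\int(u-itQ)\varphi-it\int R\varphi, \]
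and the last term is $o(1)$. Taking $\theta=\beta/(3M+3)$ proves \eqref{stein}.

Finally, $\Phi''(t)=\int\big((iu+tQ)^2+Q\big)\varphi$. Changing $t$ by at most $\lambda\le1$ changes $\varphi$ pointwise by at most $C\lambda^{p-2}(1+|u|)^{p-2}$. By (H1), $\Phi''$ therefore changes by at most $C\lambda^{p-2}$. For $|t|\le t_0$ it follows that
\[ |\Phi''(t)|\le\lambda^{-1}|\Phi'(t+\lambda)-\Phi'(t)|+C\lambda^{p-2}. \]
With $\lambda=\beta^{1/4}$, this and \eqref{stein} give $|\Phi''(t)|\le C\beta^{(p-2)/4}+o(1)$. The quantity to be estimated is $\Phi(t)-\Phi(0)-t\Phi'(0)$, so Taylor's theorem completes the proof.
\end{proof}

We turn to the verification of the hypotheses. We use Bourgain's theorem \cite{Bourgain,Talagrand} in the following form. For $p>2$ there is $K_p<\infty$ such that, if each of $N$ characters is selected independently with probability $N^{2/p-1}$, then with probability at least $\frac12$ one has $\norm f_p\le K_p\norm f_2$ on the span of those selected. Stronger probability estimates are known \cite{BIK}, but will not be needed. The counting of sparse polynomials below is in the spirit of Bourgain's proof.

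\begin{proof}[Proof of Lemma~\ref{lem:random}]
(i) Let $q$ be the probability that $I$ violates the inequality with constant $K_p$. The union of $k=\lfloor N^{2/p-1+\eps}\rfloor$ independent copies of $I$ has selection probabilities at most $N^{2/p-1}$. The inequality passes to subsets, so $(1-q)^k\ge\frac12$, whence $q\le1/k$. When $I$ satisfies the inequality, $\pm I$ does so with constant $2K_p$.

(ii) Let $s=r^3$, and suppose that $S$ contains $Y+Z$ with $\#Y=\#Z=s$. Choose any $r$ elements of $Z$. Then choose $r$ elements of $Y$ greedily so that all $r^2$ sums are distinct. One row and one column of the resulting array of sums determine the rest, so there are at most $(2N)^{2r}$ possible arrays. Each lies in $S$ with probability at most $N^{-\eps r^2/2}$. For $r$ large in terms of $\eps$, the total probability is $O(N^{-2})$.

In (H3) we may assume that $m\le N$, taking $L\ge2$. Let $\Omega'=\pm\Omega$, and consider all $h$ with at most $m$ terms and spectrum in $\Omega'\cup(\Omega'+\Omega')$, such that $\Re h\le0$ and $\norm h_2\le N$. This deterministic family contains an $N^{-1}$-net in $L^2$ with at most $N^{C_0m}$ elements, where $C_0$ is an absolute constant. Within the family, $|e^h-e^{h'}|\le|h-h'|$.

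Fix $h$ in the net. For $y\in\Omega$ put $b_y=|\widehat{e^h}(y)|^2+|\widehat{e^h}(-y)|^2$, so that $\sum b_y\le1$. Let $M=mN^{\eps/2}$ and $\Omega_1=\{y:b_y>1/M\}$. Then $\#\Omega_1\le M$. For an integer $k\ge3$, the probability that $\#(I\cap\Omega_1)\ge km$ is at most
\[ \big(eMN^{-\eps}/(km)\big)^{km}\le N^{-\eps km/2}. \]
Moreover, since $Mb_y\le1$ off $\Omega_1$,
\[ \E\exp\Big(M\sum_{y\in I\setminus\Omega_1}b_y\Big)\le\exp\big((e-1)MN^{-\eps}\big)\le e^{2m}. \]
So $\sum_{I\setminus\Omega_1}b_y\le N^{-\eps/4}$, except with probability at most $\exp(2m-mN^{\eps/4})$. Take $k\ge2(C_0+2)/\eps$. Summed over the net and over $m$, both probabilities are $O_\eps(N^{-2})$. Outside this exceptional event, and for large $N$, (H3) holds with $T=\pm(I\cap\Omega_1)$ and $L=2k+8/\eps$.
\end{proof}

The obstruction to higher density is the one familiar from the theory of $\Lambda(p)$ sets \cite{FP}: dense sets contain large parallelepipeds. These produce almost disjoint pairs of functions, which are known to prevent stable phase retrieval \cite{FOPT}.

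\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that $E$ contains $2^d$ distinct numbers $n_0+\sum_{i=1}^d\delta_in_i$, with $\delta_i\in\{0,1\}$. For $\theta\in\T^d$ put
\[ F_\theta=e_{n_0}\prod_{i=1}^d\big(1+e^{2\pi i\theta_i}e_{n_i}\big). \]
Then $\norm{\Re F_\theta}_2^2=2^{d-1}$, and at each point of $\T$ the mean of $|F_\theta|$ over $\theta$ is $(4/\pi)^d$. Hence there are $\theta,\theta'$ such that $u=\Re F_\theta$ and $v=\Re F_{\theta'}$ satisfy $\int|uv|\le(4/\pi)^{2d}$. Apply \eqref{SPR} to $u+v$ and $u-v$ to obtain
\[ 2^{d+1}\le4C^2\int\min(u^2,v^2)\le4C^2(4/\pi)^{2d}. \]
Thus $(\pi^2/8)^d\le2C^2$. Fix $d$ so large that this fails.

Now let $E_0=E\cap[1,N]$, and suppose that $\#E_0\ge4N^{1-\eps}$, where $\eps=2^{-d-1}$ and $N$ is large. We use Hilbert's cube argument. Given $E_{i-1}$ with at least $2\cdot3^d$ elements, at least half of its ordered pairs have a difference that is not a combination of $n_1,\dots,n_{i-1}$ with coefficients in $\{0,\pm1\}$. For one such difference $n_i$, the set $E_i=E_{i-1}\cap(E_{i-1}-n_i)$ satisfies
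\[ \frac{\#E_i}{4N}\ge\Big(\frac{\#E_{i-1}}{4N}\Big)^2 . \]
By induction $\#E_i\ge4N^{1/2}$ for all $i\le d$, so the construction can be carried out. Any $n_0\in E_d$ gives the excluded configuration.
\end{proof}

\medskip\noindent{\bf Remark.}\ The constants $\tau$ in Theorems~\ref{thm:main} and \ref{thm:finite} are obtained by compactness, and the proof gives no explicit dependence on $\alpha$ and $\eps$.

\medskip\noindent{\bf Remark.}\ We do not know whether every $\Lambda(p)$ set of integers with $p>2$ is a uniform Zygmund set. The theorems above settle this for Bourgain's random sets in the whole range of densities. A general proof would have to use the connectedness of $\T$. Indeed, the Rademacher functions form a $\Lambda(p)$ set for every $p$ in the dual of $\{\pm1\}^\N$, yet they all have the same absolute value.

\end{document}
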